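\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\dens}{\operatorname{dens}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\Ent}{\operatorname{Ent}}

\title{Algorithmic Regularity for Sparse Hypergraphs\\ Without Dense Spots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove an algorithmic weak regularity lemma for all sparse hypergraphs and tensors that have no dense spots. The only hypothesis is that a box $S_1\times\dots\times S_k$ of measure $\alpha$ carries weight at most $n^{o(1)}\alpha^{1/2+\delta}$, for a fixed $\delta>0$. This allows as few as $n^{k/2+\eps}$ edges. We show that the cuts of such a hypergraph have a net that can be computed in time $\exp(n^{\gamma})$, for every fixed $\gamma>0$. It follows that every MAX-$k$-CSP on the hypergraph, with arbitrary predicates, has an approximation scheme with this running time. The exponent $1/2$ is sharp: at $\delta=0$ the problem is NP-hard to approximate.

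Earlier algorithms for sparse hypergraphs assume that an associated matrix is pseudorandom, or that the expansion of the hypergraph has a certificate. We assume neither. The proof repeatedly decomposes tensor powers of the input, and shows that the subspaces so produced detect every function that affects the value of a cut.
\end{abstract}

\section{Introduction}

A \emph{weak regularity lemma} says that the exponentially many cuts of a graph are described, up to a small error, by very little data. Frieze and Kannan \cite{FK99} proved such a lemma for dense graphs and hypergraphs, and used it to give approximation schemes for dense constraint satisfaction problems (see also \cite{AKK99}). For sparse graphs some hypothesis is necessary, and several have been studied, among them upper regularity, core density and low threshold rank \cite{CCF10,KV09,OGT15}. Bodwin and Vempala \cite{BV} unified these by means of the \emph{normalized cut value} $|A(S,T)|/\sqrt{|S||T|}$. They observed that their decomposition also exists for tensors, but that their algorithms do not carry over.

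This is the central difficulty in the area. Singular vectors and the Grothendieck inequality find approximately optimal cuts in a matrix. For a tensor of order three, the spectral norm is NP-hard to compute \cite{HL13}, and the cut norm algorithm of Khot and Naor \cite{KN08} loses a factor of about $\sqrt n$. Algorithms for sparse hypergraphs have therefore built tractability into their hypotheses. They assume that a flattening of the tensor is pseudorandom, or that its expansion has a sum-of-squares proof.

The objective of this paper is to work from a hypothesis on normalized cut values alone. We call a tensor \emph{spot-free} if these values decay polynomially on small boxes, and we prove:
\begin{itemize}
\item Spot-free tensors have a weak regularity lemma that is computable in time $\exp(n^\gamma)$, for every $\gamma>0$.
\item Every MAX-$k$-CSP on a spot-free hypergraph has an approximation scheme with this running time. If the normalized cut values are merely bounded, then approximation is NP-hard.
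\item The class is broad. In particular, it contains every polynomially jumbled hypergraph, whether or not its jumbledness has a certificate.
\end{itemize}

We now describe these results more formally.

\subsection{Dense Spots}

Let $V_1,\dots,V_k$ be sets of size at most $n$, called \emph{legs}. Each has positive node weights $\pi_i$ that sum to $1$. We identify a tensor $T\in\mathbb R^{V_1\times\dots\times V_k}$ with the form
$$T(f_1,\dots,f_k)=\sum_{v}T(v)f_1(v_1)\cdots f_k(v_k),$$
and we write $|T|$ for its entrywise absolute value. A \emph{box} is a set $S=S_1\times\dots\times S_k$. Its measure is $\pi(S)=\prod_i\pi_i(S_i)$, and $T(S)$ is the sum of the entries in it. The \emph{cut norm} is $\|T\|_\square=\max_S|T(S)|$.

\begin{definition}[Spot-Free Tensors]
A tensor $T$ is \emph{$(\delta,K)$ spot-free} if every box $S$ satisfies
$$|T|(S)\le K\,\pi(S)^{1/2+\delta}.$$
\end{definition}

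Equivalently, the normalized cut value $|T|(S)/\sqrt{\pi(S)}$ is at most $K\pi(S)^\delta$. We regard a weighted hypergraph as a nonnegative tensor $w$ of total weight $1$. The definition is one-sided and ignores signs. So if $w$ is spot-free, then so is every $T$ with $|T|\le w$.

\subsection{Regularity for Spot-Free Tensors}

To measure how much a function $u$ on leg $i$ can affect the value of a cut, define
$$\|u\|_{T,i}:=\max_{f_j:V_j\to[-1,1]}\bigl|T(f_1,\dots,f_{i-1},u,f_{i+1},\dots,f_k)\bigr|.$$
Our main theorem says that, in this seminorm, there are few essentially different cuts. All of our algorithms are deterministic, and running times omit a factor polynomial in the length of the input.

\begin{theorem}[Cut Nets]\label{thm:net}
For all $k\ge2$ and $\delta,\gamma>0$ there is $c>0$ such that the following holds. Given a $(\delta,n^c)$ spot-free tensor $T$ of order $k$, one can compute in time $\exp(O(n^\gamma))$:
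\begin{itemize}
\item for each $i$, a list of functions $V_i\to[0,1]$ such that every $f:V_i\to[0,1]$ has some $\tilde f$ in the list with $\|f-\tilde f\|_{T,i}\le n^{-c}$, and
\item a box $S$ with $|T(S)|\ge\|T\|_\square-kn^{-c}$.
\end{itemize}
\end{theorem}

This gives a cut decomposition. As in \cite{JST21}, its terms are restrictions $w|_S$ of the host hypergraph to boxes. When the host is complete, these are the usual cut tensors.

\begin{theorem}[Sparse Cut Decomposition]\label{thm:decomp}
For all $k\ge2$ and $\delta,\gamma>0$ there is $c>0$ such that the following holds. Given a $(\delta,n^c)$ spot-free hypergraph $w$, a tensor $T$ with $|T|\le w$, and $\eps\ge n^{-c}$, one can compute in time $\exp(O(n^\gamma))$ boxes $S^1,\dots,S^r$ and scalars $c_1,\dots,c_r$ such that $r=O(\eps^{-2})$ and
$$\Bigl\|T-\sum_{j}c_j\,w|_{S^j}\Bigr\|_\square\le\eps.$$
\end{theorem}

For $k=2$, these statements follow from the threshold rank bound of Arora, Barak and Steurer \cite{ABS15}, by enumerating the top singular space. For $k\ge3$ there may be no such space. In the addition table of $\mathbb F_2^d$, which is spot-free, each of the $n=2^d$ characters has $\|\chi\|_{w,1}=1$.

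We therefore look for low-dimensional spaces in \emph{tensor powers} of $T$. The proof has three parts.
\begin{enumerate}
\item On subspaces of polynomially large dimension, a spot-free tensor has unusually small Frobenius norm (Section~\ref{sec:sections}).
\item If a tensor with this property takes a large value, then a tensor power of one of its arguments has unusually large weight on one of a few computable subspaces (Section~\ref{sec:levels}).
\item Alternating these two facts drives the dimension down. Sampling then returns us from the tensor power to the original legs (Section~\ref{sec:regularity}).
\end{enumerate}
Several devices in the proof are borrowed. Tensorization of hypercontractive inequalities goes back to Bonami \cite{Bon70}. Squaring a tensor and regrouping its legs is standard in the refutation of random CSPs \cite{CGL07}. Replacing a function by its dual function is a familiar step in additive combinatorics \cite{Man21}. We also use exhaustive sampling \cite{AKK99} and the boosting proof of regularity \cite{TTV09}.

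\subsection{Hypergraph Classes Captured by Spot-Freeness}

Table~\ref{tbl:prior} lists hypotheses under which sparse instances have been solved before. The regularity lemmas of \cite{CCF10,KB16} treat a tensor as a matrix indexed by tuples, and assume that this matrix is upper regular or $L_p$ regular. The algorithms of \cite{AJT19,JST21} assume \emph{splittability}, which is a spectral condition on several such matrices. Recently, Anderson, Manohar and Xu \cite{AMX26} isolated \emph{certifiable expansion}, that is, expansion with a sum-of-squares certificate, as a condition that covers both random and suitably splittable hypergraphs. These algorithms are faster than ours where they apply, and their classes are not all contained in ours.

\begin{table}[h]
\centering
\begin{tabular}{lll}
\toprule
Class & The hypothesis concerns & Reference\\
\midrule
Dense, core dense & the entries & \cite{AKK99,FK99,KV09}\\
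Upper regular, $L_p$ regular & a flattening & \cite{CCF10,KB16}\\
Splittable & several flattenings & \cite{AJT19,JST21}\\
Certifiably expanding & a sum-of-squares proof & \cite{AMX26}\\
Spot-free & the weights of boxes & this paper\\
\bottomrule
\end{tabular}
\caption{\label{tbl:prior}Hypotheses on a hypergraph that lead to algorithms for CSPs.}
\end{table}

\begin{theorem}[Spot-Freeness of Hypergraph Classes]\label{thm:classes}
Fix $k\ge3$ and $\alpha>0$, and use uniform node weights. The following hypergraphs are $(\delta,O(1))$ spot-free, for some $\delta=\delta(k,\alpha)>0$.
\begin{itemize}
\item Jumbled hypergraphs, in which $|w(S)-\pi(S)|\le n^{-\alpha}\sqrt{\pi(S)}$ for all boxes. These include all hypergraphs whose normalized second eigenvalue, in the sense of Friedman and Wigderson \cite{FW95}, is at most $n^{-\alpha}$.
\item Random hypergraphs with at least $n^{k/2+\alpha}$ expected edges, with high probability.
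\item Hypergraphs in which, for some $t>k/2$, every marginal on $t$ legs has bounded density. These include dense hypergraphs and all Latin squares.
\end{itemize}
\end{theorem}

A subhypergraph that keeps an $n^{-o(1)}$ fraction of the weight remains spot-free, with $K=n^{o(1)}$. Section~\ref{sec:classes} also shows that \emph{every} hypergraph with $n^{k/2+\alpha}$ edges is, apart from a vanishing fraction of them, a union of polynomially large spot-free pieces.

\subsection{Algorithmic Applications}

An instance of MAX-$k$-CSP consists of a set $V$ of $n$ variables, an alphabet $\Sigma$, a hypergraph $w$ on $k$-tuples of distinct variables, and a payoff function $P_e:\Sigma^k\to[0,1]$ for each tuple $e$. The value of $x\in\Sigma^V$ is $\val(x)=\sum_ew(e)P_e(x_e)$. Any given node weights on $V$ may be used to define spot-freeness.

\begin{corollary}\label{cor:csp}
For all $k\ge2$ and $\delta,\gamma>0$ there is $c>0$ such that MAX-$k$-CSP on $(\delta,n^c)$ spot-free hypergraphs, with $|\Sigma|\le n^c$, can be solved within additive error $n^{-c}$ in time $\exp(O(n^\gamma))$.
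\end{corollary}

To our knowledge, this was not known even for MAX-$3$-XOR on jumbled hypergraphs. The same proof handles bisection problems, and shows that the mean-field approximation is accurate on these hypergraphs (Section~\ref{sec:algorithms}). Corollary~\ref{cor:csp} is tight in two respects.

\begin{theorem}[Sharpness]\label{thm:sharp}
For every $k\ge2$ there is $\eps>0$ such that it is NP-hard to solve Boolean MAX-$k$-CSP within additive error $\eps$ on each of the following classes:
\begin{itemize}
\item $(0,2)$ spot-free hypergraphs, and
\item $(1/2,n^c)$ spot-free hypergraphs, for any fixed $c>0$.
\end{itemize}
\end{theorem}

So unless NP has subexponential-time algorithms, $\delta$ must be positive and $c$ must tend to $0$ with $\gamma$. We leave open whether the running time can be made quasi-polynomial when $K$ and the error are constants. We also note that one step of the proof uses compactness, so the constant hidden in $O(n^\gamma)$ is not explicit.

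\section{Sections of Tensor Powers}\label{sec:sections}

All $L^p$ norms and inner products are taken with respect to the node weights. If $T,T'$ have the same order, then $T\otimes T'$ is the tensor of that order with legs $V_i\times V_i'$, product node weights, and entries $T(v)T'(v')$. We write $T(\cdot,f_2,\dots,f_k)$ for the vector in $L^2(V_1)$ that represents this linear functional.

We identify an operator $A$ with its kernel, so that $(Af)(v)=\sum_{v'}\pi(v')A(v,v')f(v')$. The $L^2$ norm of the kernel is then the Frobenius norm of $A$. The orthogonal projection onto a subspace $U$ is $P_U$.

\subsection{Basic Properties}

For $1<p<2$, call $T$ \emph{$p$-bounded} if $|T|(f_1,\dots,f_k)\le\prod_i\|f_i\|_p$ for all nonnegative $f_i$. Since $\|f\|_p\le\|f\|_2$, this implies $|T(f_1,\dots,f_k)|\le\prod_i\|f_i\|_2$ for all $f_i$.

\begin{lemma}\label{lem:basic}
Let $0<\delta\le1/2$ and $p=2/(1+\delta)$.
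\begin{itemize}
\item If $T$ is $(\delta,K)$ spot-free, then $T/(CK)$ is $p$-bounded, for some $C=C(k,\delta)$.
\item If $T$ and $T'$ are $p$-bounded, then so is $T\otimes T'$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\theta=1/2+\delta$, so that $p\theta>1$. For nonnegative $f_i$ with $\|f_i\|_p=1$, integration over level sets and Markov's inequality give
$$|T|(f_1,\dots,f_k)\le K\prod_i\int_0^\infty\pi_i(f_i>z)^\theta\,dz\le K\Bigl(\int_0^\infty\min(1,z^{-p\theta})\,dz\Bigr)^k.$$
For the second point, put $g_i(v)=\|f_i(v,\cdot)\|_p$. Applying the bound for $T'$ and then the bound for $T$ gives $|T\otimes T'|(f_1,\dots,f_k)\le|T|(g_1,\dots,g_k)\le\prod_i\|f_i\|_p$.
\end{proof}

Let $T$ have order $q$, and let $U=(U_1,\dots,U_q)$ be nonzero subspaces $U_i\subseteq L^2(V_i)$. The \emph{section} $T|_U$ is the restriction of the form $T$ to these subspaces. Its Frobenius norm is computed in orthonormal bases. Define
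$$\Delta(U):=\prod_i\dim U_i,\qquad \dens(T,U):=\frac{\|T|_U\|_F^2}{\Delta(U)^{1/2}}.$$
Expanding in eigenbases shows that $(T\otimes T)(A_1,\dots,A_q)\ge0$ whenever the $A_i$ are positive semidefinite (PSD). This expression is therefore monotone on PSD arguments. The same expansion gives $\|T|_U\|_F^2=(T\otimes T)(P_{U_1},\dots,P_{U_q})$. By Lemma~\ref{lem:basic}, it follows that
\begin{equation}\label{eq:dens}
\dens(T,U)\le1\quad\text{whenever $T$ is $p$-bounded.}
\end{equation}

\subsection{Large Sections Have Small Density}

Inequality (\ref{eq:dens}) does not use the fact that $p$ is strictly less than $2$. The next lemma does.

\begin{lemma}\label{lem:small}
For all $q$, $p\in(1,2)$ and $\gamma>0$ there is $\kappa\in(0,1)$ such that the following holds for large $N$. If $T$ is $p$-bounded of order $q$, its legs have size at most $N$, and $\Delta(U)\ge N^\gamma$, then $\dens(T,U)\le N^{-\kappa}$.
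\end{lemma}

The idea is that a dense section gives rise to a much larger dense section.

\begin{claim}\label{clm:grow}
There is $C=C(q,p)\ge1$ such that, for $T$ as above, if $\Lambda\ge\max(2,\log N)$ and $\dens(T,U)\ge1/\Lambda$, then there is $U'$ with
$$\dens(|T|,U')\ge\Lambda^{-C}\quad\text{and}\quad\Delta(U')\ge\Lambda^{-C}\Delta(U)^{2/p}.$$
\end{claim}
\begin{proof}
Write $a\lesssim b$ for $a\le\Lambda^{O(1)}b$, where the constant depends only on $q$ and $p$. Let $d_i=\dim U_i$ and $X_i=P_{U_i}/\sqrt{d_i}$. Then $\|X_i\|_2=1$ and $(T\otimes T)(X_1,\dots,X_q)\ge1/\Lambda$.

\paragraph{Removing Long Rows.}
Let $M=(2q\Lambda)^{p/(2-p)}$. Obtain $Y_i$ from $X_i$ by zeroing every row $X_i(v,\cdot)$ of $L^2$ norm greater than $M$. The squared row norms have mean $1$, so $\|X_i-Y_i\|_p^p\le M^{p-2}$. Replacing the arguments one at a time, we get
$$(T\otimes T)(Y_1,\dots,Y_q)\ge\frac1\Lambda-qM^{(p-2)/p}=\frac1{2\Lambda}.$$
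The operator norm of $Y_i$ is at most $d_i^{-1/2}$. So the kernel $Y_iY_i^*$ has $L^2$ norm at most $d_i^{-1/2}$, and its entries are at most $M^2$ in absolute value.

\paragraph{Squaring.}
Let $G(v)=T(Y_1(v_1,\cdot),\dots,Y_q(v_q,\cdot))$. We have shown that $\sum_vT(v)G(v)\gtrsim1$. Since $\sum_v|T(v)|\le1$, Cauchy--Schwarz gives $\sum_v|T(v)|G(v)^2\gtrsim1$. Put $T'=T\otimes T$ and $Z_i(v,(a,b))=Y_i(v,a)Y_i(v,b)$. The last inequality then reads
$$(|T|\otimes T')(Z_1,\dots,Z_q)\gtrsim1.$$
Let $R_i=Z_iZ_i^*$, so that $\tr R_i=\|Z_i\|_2^2\le M^2$. Expand each $Z_i$ in its singular value decomposition and apply Cauchy--Schwarz. This bounds the square of the left-hand side by
$$(|T|\otimes|T|)\bigl(R_1^{1/2},\dots,R_q^{1/2}\bigr)\cdot(T'\otimes T')\bigl((Z_1^*Z_1)^{1/2},\dots,(Z_q^*Z_q)^{1/2}\bigr).$$
The second factor is at most $M^q$, and so
\begin{equation}\label{eq:sqrt}
(|T|\otimes|T|)\bigl(R_1^{1/2},\dots,R_q^{1/2}\bigr)\gtrsim1.
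\end{equation}
On the other hand, the kernel $R_i$ is the entrywise square of $Y_iY_i^*$. Hence $\|R_i\|_p^p\le M^{4p-4}/d_i$, and $p$-boundedness gives
\begin{equation}\label{eq:nosqrt}
(|T|\otimes|T|)(R_1,\dots,R_q)\lesssim\Delta(U)^{-1/p}.
\end{equation}

\paragraph{Choosing Eigenspaces.}
The eigenvalues of $R_i$ below $N^{-1}\Lambda^{-2C'}$ contribute a part of $R_i^{1/2}$ with Frobenius norm at most $\Lambda^{-C'}$. For a large constant $C'$, we may discard these parts without affecting (\ref{eq:sqrt}). The other eigenvalues lie in $O(\log(N\Lambda))\lesssim1$ dyadic ranges. So there are spectral subspaces $U_i'$ of $R_i$, with eigenvalues in $(r_i/2,r_i]$, such that
$$r^{1/2}F\gtrsim1,\qquad\text{where } r:=\prod_ir_i\text{ and } F:=\bigl\||T|\big|_{U'}\bigr\|_F^2.$$
The trace bound gives $r\Delta(U')\lesssim1$. Thus $F\gtrsim\Delta(U')^{1/2}$, which is the first conclusion. By monotonicity and (\ref{eq:nosqrt}), we have $rF\lesssim\Delta(U)^{-1/p}$, and hence $r^{1/2}\lesssim\Delta(U)^{-1/p}$. Now (\ref{eq:dens}) gives $\Delta(U')^{1/2}\ge F\gtrsim r^{-1/2}\gtrsim\Delta(U)^{1/p}$, which is the second.
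\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
Fix $\xi\in(1,2/p)$ and $J$ with $\xi^J\gamma>q$. Choose $\kappa\in(0,1)$ with $\kappa C^J\le(2/p-\xi)\gamma$. If $\dens(T,U)>N^{-\kappa}$, apply Claim~\ref{clm:grow} repeatedly, with $\Lambda=N^{\kappa},N^{\kappa C},N^{\kappa C^2},\dots$. After $j\le J$ applications we have $\log_N\Delta\ge\xi^j\gamma$. For $j=J$ this contradicts $\Delta\le N^q$.
\end{proof}

\section{Level Decompositions}\label{sec:levels}

In this section, tensors are multilinear forms on abstract Euclidean spaces. The goal is to find subspaces that play the role of top singular spaces.

\subsection{The Basic Decomposition}

Let $R\ne0$ be PSD on a space of dimension $m$, and let $R_+=R+(\tr R/m)I$. A \emph{level decomposition} of $R$ is an orthogonal decomposition of the space into $O(\log 2m)$ \emph{levels} $W_j$, with numbers $r_j>0$, such that
$$R\preceq R':=\sum_jr_jP_{W_j}\preceq8R_+.$$
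One is obtained by rounding the eigenvalues of $R_+$ up to powers of $4$. Since $R_+$ has condition number at most $m+1$ and there is a factor of $2$ to spare, an approximate eigendecomposition suffices. Taking traces gives
\begin{equation}\label{eq:level}
r_j\dim W_j\le16\tr R.
\end{equation}
The \emph{$i^{th}$ marginal} of a tensor $Q$ is $QQ^*$, where $Q$ is viewed as a linear map from the tensor product of the other legs to leg $i$. Its trace is $\|Q\|_F^2$.

For a vector $x\in U$, and a finite family $\mathcal W$ of nonzero subspaces of tensor powers of $U$, define
$$[x]_{\tau,\mathcal W}:=\max_{W\in\mathcal W,\ W\subseteq U^{\otimes s}}\left(\frac{\|P_Wx^{\otimes s}\|}{(\dim W)^{\tau/2}}\right)^{1/s}.$$

\begin{lemma}\label{lem:half}
Fix $q$. Given $Q\ne0$ on spaces $U_1,\dots,U_q$ of dimension at most $N$, one can compute in polynomial time families $\mathcal W_i$ of subspaces of $U_i^{\otimes2^{i-1}}$ such that, for all $x_i\in U_i$,
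$$|Q(x_1,\dots,x_q)|\le O(\log 2N)^{q}\,\|Q\|_F\prod_i[x_i]_{1/2,\mathcal W_i}.$$
\end{lemma}
\begin{proof}
If $q=1$, take the line spanned by $Q$. Otherwise, let $\mathcal W_1$ consist of the levels of the first marginal $R=QQ^*$. Put $A=(R')^{1/2}$, $B=Q^*A^{-1}Q$ and $z=x_2\otimes\dots\otimes x_q$. By Cauchy--Schwarz,
$$Q(x_1,\dots,x_q)^2\le\ip{x_1}{Ax_1}\ip{z}{Bz}.$$
By (\ref{eq:level}), the first factor is at most $O(\log2N)\|Q\|_F[x_1]_{1/2,\mathcal W_1}^2$. For the second, note that
$$\|B\|_F^2=\tr(A^{-1}RA^{-1}R)\le\tr(A^{-1}R'A^{-1}R)=\|Q\|_F^2.$$
Regard $B$ as a tensor of order $q-1$ on the spaces $U_i\otimes U_i$, $i\ge2$. Then $\ip z{Bz}=B(x_2^{\otimes2},\dots,x_q^{\otimes2})$, and the lemma follows by induction.
\end{proof}

\subsection{The Iterated Decomposition}

With $\tau=1/2$, a subspace may achieve the maximum in $[x]_{\tau,\mathcal W}$ while holding a polynomially small part of $x^{\otimes s}$. We cannot afford this loss, so we need a version of Lemma~\ref{lem:half} with $\tau$ close to $0$.

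\paragraph{Decomposition Algorithm.}
The input is a tensor $A$ on spaces $H_1,\dots,H_q$ of dimension at most $N$. We maintain a collection of \emph{tests}. A test on leg $i$ of \emph{degree} $t$ is a nonzero subspace of $H_i^{\otimes t}$. Initially the tests are $H_1,\dots,H_q$. In each round:
\begin{itemize}
\item For each test $W$, add $W\otimes W$.
\item For each tuple $U=(U_1,\dots,U_q)$ of tests of a common degree $t$, let $Q=A^{\otimes t}|_U$. If $Q\ne0$, add the levels of each marginal of $Q$, and add the subspaces that Lemma~\ref{lem:half} gives for $Q$.
\end{itemize}
Let $\mathcal W_i^d$ be the set of tests on leg $i$ after $d$ rounds. All degrees are powers of $2$. For fixed $d$ and $q$, the degrees are bounded and the algorithm runs in time $N^{O(1)}$.

\begin{theorem}\label{thm:tests}
For all $q\ge2$, $\tau\in(0,1/2)$ and $\eta>0$ there is $d$ such that the following holds for large $N$. Suppose that every section of every tensor power of $A$ has density at most $1$. Then for all $x_i\in H_i$,
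$$|A(x_1,\dots,x_q)|\le N^\eta\,\|A\|_F^{2\tau}\prod_i[x_i]_{\tau,\mathcal W_i^d}.$$
\end{theorem}

\begin{proof}
Suppose not. Then for every $d$ there is a counterexample, consisting of $N_d\ge d+2$, a tensor $A_d$, and unit vectors. Fix a nonprincipal ultrafilter on the indices $d$. From now on every object is a sequence indexed by $d$, and every statement is meant for almost all $d$. For a nonnegative sequence $z$, let $\ex(z)\in[-\infty,\infty]$ be the ultralimit of $\log z/\log N$. Polylogarithmic factors do not affect $\ex$. A \emph{limit test} is a sequence of tests, on a fixed leg and of a fixed degree, that are produced within a number of rounds independent of $d$.

\paragraph{States and Their Potential.}
A \emph{state} consists of limit tests $U_1,\dots,U_q$ of a common degree $t$, together with unit vectors $x_i\in U_i$. With $Q=A^{\otimes t}|_U$, put
$$v=\frac{\ex|Q(x_1,\dots,x_q)|}t,\qquad\phi=\frac{\ex\|Q\|_F}t,\qquad a_i=\frac{\ex(\dim U_i)}t\in[0,1].$$
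We require that $v>-\infty$. The hypothesis on densities gives
\begin{equation}\label{eq:phi}
v\le\phi\le\frac14\sum_ia_i.
\end{equation}
For a limit test $W\subseteq U_i^{\otimes s}$, put
$$\omega(W)=\frac{\ex\|P_Wx_i^{\otimes s}\|}{ts}\le0,\qquad\rho(W)=a_i-\frac{\ex(\dim W)}{ts}\ge0.$$
For $0<\theta\le1/2$, define the \emph{heaviness} of $x_i$ in $U_i$ by
$$h_\theta(x_i)=\sup_W\Bigl(\omega(W)+\frac\theta2\rho(W)\Bigr).$$
It is nonnegative, because $W=U_i$ is allowed, and it is nondecreasing in $\theta$. Finally, let $\beta=\eta/(2q)$, and define the potential of the state by
$$\Phi_\theta=v-2\theta\phi+\Bigl(\frac\theta2-\beta\Bigr)\sum_ia_i-\sum_ih_\theta(x_i).$$
Let $\Phi_\theta^*$ be its supremum over all states. By (\ref{eq:phi}), $\Phi^*_\theta<\infty$.

The counterexamples form a state with $t=1$ and $U_i=H_i$. Indeed, $[x_i]_{\tau,\mathcal W_i^d}\ge N^{-1}$ and $\|A\|_F\ge|A(x)|$, so $|A(x)|^{1-2\tau}\ge N^{-q}$ and $v>-\infty$. Every limit test on leg $i$ lies in $\mathcal W_i^d$ for almost all $d$. So the failure of the theorem gives
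$$v\ge\eta+2\tau\phi+\sum_i\Bigl(h_\tau(x_i)-\frac\tau2a_i\Bigr),$$
and hence $\Phi_\tau^*\ge\eta-\beta q>0$.

In contrast, Lemma~\ref{lem:half} shows that every state has $v\le\phi+\sum_i(h_{1/2}(x_i)-a_i/4)$. Hence $\Phi_{1/2}^*\le0$. To reach a contradiction, it now suffices to prove that
\begin{equation}\label{eq:mono}
\Phi_\theta^*\le\Phi_{\theta+\sigma}^*\qquad\text{whenever }\theta>0,\ 0<\sigma\le2\beta\text{ and }\theta+\sigma\le1/2.
\end{equation}
Call a state \emph{$e$-optimal} if $\Phi_\theta\ge\Phi_\theta^*-e$. Fix $\eps>0$, and begin with an $\eps$-optimal state.

\paragraph{Passing to Levels.}
Split each $x_i$ along the levels of the $i^{th}$ marginal of $Q$. For some choice of levels $U_i'$, the projections $P_{U_i'}x_i$ retain the value of $Q$ up to a polylogarithmic factor. Normalize these projections to obtain a new state, whose parameters we mark with primes. With $\nu_i=\ex\|P_{U_i'}x_i\|/t$, which is finite, we have
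$$v'\ge v-\sum_i\nu_i,\qquad h_\theta(x_i')\le h_\theta(x_i)-\nu_i-\frac\theta2(a_i-a_i').$$
Therefore $\Phi_\theta'\ge\Phi_\theta+2\theta(\phi-\phi')$. Since $\phi'\le\phi$, the new state is $\eps$-optimal, and $\phi-\phi'\le\eps/(2\theta)$.

By (\ref{eq:level}), the $i^{th}$ marginal of $Q'=Q|_{U'}$ has operator norm at most $r:=16\|Q\|_F^2/\dim U_i'$. So if we restrict leg $i$ of $Q'^{\otimes s}$ to a subspace $W$, the squared Frobenius norm is at most $r^s\dim W$. We now drop the primes. We have shown that restricting leg $i$ of $Q^{\otimes s}$ to a limit test $W\subseteq U_i^{\otimes s}$ gives a section with parameter
\begin{equation}\label{eq:flat}
\phi_W\le\phi-\frac{\rho(W)}2+\frac\eps{2\theta}.
\end{equation}
The subspaces $U_i$ are fixed for the rest of the proof.

\paragraph{Dual Vectors Are Not Heavy.}
Take an $e$-optimal state on these subspaces. Replace $x_i$ by the unit vector $y\in U_i$ in the direction of $Q(x_1,\dots,x_{i-1},\cdot,x_{i+1},\dots,x_q)$. This does not decrease $v$. Write the new potential as $\Psi-h_\theta(y)$. Since $h_\theta(x_i)\ge0$, we have $\Psi\ge\Phi_\theta^*-e$.

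Let $h=h_{\theta+\sigma}(y)$. Choose a limit test $W\subseteq U_i^{\otimes s}$ whose parameters $\omega,\rho$ for $y$ satisfy $\omega+(\theta+\sigma)\rho/2\ge h-\eps$. We compare with an auxiliary state of degree $ts$. On leg $i$ it has the subspace $W$ and the vector $y'$ obtained by normalizing $P_Wy^{\otimes s}$. On each other leg $j$ it has $U_j^{\otimes s}$ and $x_j^{\otimes s}$. Its parameters are as follows.
\begin{itemize}
\item The value $v$ becomes $v+\omega$, because $y$ is the dual vector.
\item The parameter $\phi$ obeys (\ref{eq:flat}), and $a_i$ becomes $a_i-\rho$.
\item For $j\ne i$, $a_j$ is unchanged and the heaviness does not increase.
\item We have $h_\theta(y')\le\eps$. Indeed, a limit test inside a tensor power of $W$ is also available for $y$, with some parameters $\omega'$ and $\rho'\ge\rho$. Its contribution to $h_\theta(y')$ is
$$\omega'-\omega+\tfrac\theta2(\rho'-\rho)\le\omega'-\omega+\tfrac{\theta+\sigma}2(\rho'-\rho)\le\eps.$$
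\end{itemize}
Since $\beta\ge\sigma/2$, the auxiliary state has potential at least
$$\Psi+\omega+\theta\rho-\Bigl(\frac\theta2-\beta\Bigr)\rho-2\eps\ge\Psi+\omega+\frac{\theta+\sigma}2\rho-2\eps\ge\Psi+h-3\eps.$$
This is at most $\Phi_\theta^*$, so $h_\theta(y)\le h_{\theta+\sigma}(y)\le e+3\eps$. In particular, the state with $y$ in place of $x_i$ is $(2e+3\eps)$-optimal.

\paragraph{Raising the Parameter.}
Make this replacement for $i=1,\dots,q$ in turn. Heaviness on one leg does not depend on the other legs. So we reach an $O(\eps)$-optimal state with $h_{\theta+\sigma}(x_i)=O(\eps)$ for every $i$. For this state, (\ref{eq:phi}) gives
$$\Phi_{\theta+\sigma}\ge\Phi_\theta+\sigma\Bigl(\frac12\sum_ia_i-2\phi\Bigr)-O(\eps)\ge\Phi_\theta^*-O(\eps).$$
Letting $\eps\to0$ proves (\ref{eq:mono}).
\end{proof}

\section{Regularity Lemmas for Spot-Free Tensors}\label{sec:regularity}

We may assume that $\delta\le1/2$, that $\gamma<1$, and that $n$ is large in terms of the fixed parameters.

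\subsection{An Inverse Theorem}

We first show, in polynomial time, that every function affecting $T$ is detected in a bounded tensor power.

\begin{theorem}[Inverse Theorem]\label{thm:inverse}
For all $k\ge2$, $p\in(1,2)$ and $\gamma\in(0,1)$ there are $c_0>0$ and $t_0$ such that the following holds for large $n$. Given a $p$-bounded tensor $T$ of order $k$, one can compute in polynomial time a list of unit vectors $h\in L^2(V_1^t)$, $t\le t_0$, such that whenever $\|u\|_2\le1$ and $\|u\|_{T,1}\ge n^{-c_0}$, some $h$ in the list satisfies
$$|\ip{u^{\otimes t}}h|\ge n^{-\gamma t}.$$
\end{theorem}

\begin{proof}
Define a tensor $D$ of order $2k-2$ by
$$D(f_2,\dots,f_k,f_2',\dots,f_k')=\ip{T(\cdot,f_2,\dots,f_k)}{T(\cdot,f_2',\dots,f_k')}.$$
Then $|D|$ is entrywise at most the tensor built in the same way from $|T|$. Also $\||T|(\cdot,f_2,\dots,f_k)\|_2\le\prod_i\|f_i\|_p$. So $D$ is $p$-bounded. Note that $D^{\otimes t}$ is the tensor built in this way from $T^{\otimes t}$.

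\paragraph{Parameters.}
Let $\kappa$ be given by Lemma~\ref{lem:small} for $q=2k-2$, $p$ and $\gamma$. Set
$$J=\lceil2k^2/\kappa\rceil,\qquad\alpha_j=\frac\gamma4\Bigl(1+\frac4\kappa\Bigr)^{j-J},\qquad\tau_j=\frac{8\alpha_j}\kappa,\qquad c_0=\alpha_0.$$
For $j<J$ we have $\alpha_{j+1}=\alpha_j+\tau_j/2$, and so $\tau_j\le\gamma/2<1/2$.

\paragraph{The Algorithm.}
A \emph{frame} is a degree $t$ together with subspaces $U_i\subseteq L^2(V_i^t)$ for $i=2,\dots,k$. For a frame, write $N=n^t$ and $\Delta=\prod_{i\ge2}\dim U_i$. We build a tree of frames of depth $J$. The root has $t=1$ and $U_i=L^2(V_i)$.

At a frame of depth $j<J$, let $A$ be the section of $D^{\otimes t}$ on $(U_2,\dots,U_k,U_2,\dots,U_k)$. By Lemma~\ref{lem:basic} and (\ref{eq:dens}), it satisfies the hypothesis of Theorem~\ref{thm:tests}. Compute the tests of that theorem for $\tau=\tau_j$ and $\eta=\kappa\tau_j/4$. Each test $W\subseteq U_i^{\otimes s}$ gives a child of degree $ts$, which has $W$ on leg $i$ and $U_l^{\otimes s}$ on every other leg $l$.

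At each frame, choose orthonormal bases of the $U_i$. For each tuple of basis vectors, output the normalization of $T^{\otimes t}(\cdot,e_2,\dots,e_k)$ if it is nonzero. All degrees are bounded, and the running time is polynomial.

\paragraph{Descending the Tree.}
Fix $u$. Define the value of a frame to be
$$\lambda=\max\bigl\{T^{\otimes t}(u^{\otimes t},y_2,\dots,y_k):y_i\in U_i,\ \|y_i\|_2=1\bigr\}.$$
The root has $\lambda\ge N^{-\alpha_0}$. Suppose that a frame of depth $j<J$ has $\lambda\ge N^{-\alpha_j}$ and $\Delta\ge N^\gamma$. Write $\tau=\tau_j$, and let $y=(y_2,\dots,y_k)$ attain the maximum. Then
$$A(y,y)=\|T^{\otimes t}(\cdot,y)\|_2^2\ge\lambda^2\ge N^{-\kappa\tau/4}.$$
Lemma~\ref{lem:small} gives $\|A\|_F^2\le N^{-\kappa}\Delta$. Substituting both bounds into Theorem~\ref{thm:tests}, we find that the product of $[y_i]_\tau(\dim U_i)^{\tau/2}$ over the $2k-2$ legs of $A$ is at least $N^{\kappa\tau/2}$. So there is a test $W\subseteq U_i^{\otimes s}$ whose relative dimension $\varrho=\dim W/(\dim U_i)^s$ satisfies
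$$\|P_Wy_i^{\otimes s}\|_2\ge\varrho^{\tau/2}N^{s\kappa\tau/(4k)}.$$
The left-hand side is at most $1$, and $\varrho\ge N^{-s}$. Hence
$$\varrho\le N^{-s\kappa/(2k)}\qquad\text{and}\qquad\|P_Wy_i^{\otimes s}\|_2\ge N^{-s\tau/2}.$$

Since $y$ is a maximizer, fixing $u^{\otimes t}$ and the $y_l$ with $l\ne i$ leaves the functional $\lambda\ip{y_i}\cdot$ on $U_i$. So the child given by $W$ has value at least
$$\lambda^s\|P_Wy_i^{\otimes s}\|_2\ge(N^s)^{-\alpha_{j+1}}.$$
Moreover, in passing to this child, the quantity $\log\Delta/\log N$ drops by at least $\kappa/(2k)$.

This quantity is at most $k-1$ at the root. So within $J$ steps we reach a frame with $\Delta<N^\gamma$ and $\lambda\ge N^{-\gamma/4}$. Expand $y_2\otimes\dots\otimes y_k$ in the product basis of that frame. Some tuple of basis vectors has
$$|T^{\otimes t}(u^{\otimes t},e_2,\dots,e_k)|\ge\lambda\Delta^{-1/2}\ge N^{-\gamma}.$$
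Since $\|T^{\otimes t}(\cdot,e_2,\dots,e_k)\|_2\le1$, the corresponding $h$ is as required.
\end{proof}

\subsection{Returning from the Tensor Power}

\begin{lemma}\label{lem:sample}
Let $|V|\le n$, let $h\in L^2(V^t)$ be a unit vector with $t$ fixed, and let $b\ge1$. In time $n^{O(b^2)}$ one can compute a list of unit vectors $g\in L^2(V)$ such that every $u:V\to[-1,1]$ with $|\ip{u^{\otimes t}}h|>b^{-t}$ has $|\ip ug|\ge1/(2b)$ for some $g$ in the list.
\end{lemma}
\begin{proof}
Symmetrize $h$. This preserves $\ip{u^{\otimes t}}h$ and leaves $\|h\|_2\le1$. We view $h$ as a $t$-linear form on $L^2(V)$. Let $L=\lceil tb^2\rceil$. A \emph{sketch} is a function
$$\frac1L\sum_{l=1}^L\xi_l\frac{1_{v_l}}{\pi(v_l)},\qquad v_l\in V,\ \xi_l\in\{\pm1\}.$$
Let $e_v=1_v/\sqrt{\pi(v)}$. List the normalizations of all nonzero vectors obtained from $h$ by filling all slots but one with sketches or with vectors $e_v$.

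Given $u$, let $m_r$ be the norm of the tensor obtained by filling $r$ slots of $h$ with $u$. Choose $r\in\{0,\dots,t\}$ to maximize $b^rm_r$. Since $b^tm_t>1\ge m_0$, we have $r\ge1$ and $m_r>0$. Also $m_{r-j}\le b^jm_r$ for $0\le j\le r$.

Draw a random sketch $\tilde u$ by choosing independent pairs $(v_l,\xi_l)$, where $v_l\sim\pi$ and $\xi_l$ has conditional mean $u(v_l)$. Then $\mathbb E\tilde u=u$, and every linear map $B$ satisfies
$$\mathbb E\|B\tilde u\|^2\le\|Bu\|^2+\|B\|_F^2/L.$$
Apply this one slot at a time, with independent sketches $\tilde u_1,\dots,\tilde u_{r-1}$:
$$\mathbb E\|h(\tilde u_1,\dots,\tilde u_{r-1},\cdots)\|^2\le\sum_j\binom{r-1}jL^{-j}m_{r-1-j}^2\le b^2m_r^2(1+b^2/L)^t\le3b^2m_r^2.$$
By Jensen's inequality, $\mathbb E\|h(\tilde u_1,\dots,\tilde u_{r-1},u,\cdots)\|^2\ge m_r^2$.

Expand the last $t-r$ slots in the orthonormal basis $(e_v)$. The two inequalities become $\mathbb E\sum_g\|g\|_2^2\le3b^2m_r^2$ and $\mathbb E\sum_g\ip ug^2\ge m_r^2$, where each nonzero $g$ is a multiple of a listed vector. So some $g$ has $\ip ug^2>\|g\|_2^2/(4b^2)$.
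\end{proof}

\begin{lemma}[Dictionary]\label{lem:dict}
For all $k,\delta,\gamma$ there is $c_1>0$ such that the following holds for large $n$. Given a $(\delta,n^{c_1})$ spot-free tensor $T$ and a leg $i$, one can compute in time $\exp(O(n^{2\gamma}\log n))$ a list $\mathcal G$ of unit vectors in $L^2(V_i)$ with this property. If $u:V_i\to[-1,1]$ has $|\ip ug|<n^{-\gamma}/4$ for all $g\in\mathcal G$, then $\|u\|_{T,i}\le n^{-c_1}$.
\end{lemma}
\begin{proof}
Take $p$ from Lemma~\ref{lem:basic} and $c_0$ from Theorem~\ref{thm:inverse}, and let $c_1=c_0/3$. Then $T'=n^{-2c_1}T$ is $p$-bounded, and $\|u\|_{T,i}>n^{-c_1}$ implies $\|u\|_{T',i}\ge n^{-c_0}$. Apply Theorem~\ref{thm:inverse} to leg $i$ of $T'$. Then apply Lemma~\ref{lem:sample}, with $b=2n^\gamma$, to each resulting $h$.
\end{proof}

\subsection{Cut Nets and Cut Decompositions}

\begin{lemma}\label{lem:boost}
Let $\mathcal C$ be a compact convex set of diameter at most $2$ in a Euclidean space. Let $\mathcal G$ be a finite set of unit vectors, and let $\zeta>0$. Starting from a fixed point of $\mathcal C$, list all points reachable by at most $4/\zeta^2$ steps, where a step adds $\pm\zeta g$ for some $g\in\mathcal G$ and then projects onto $\mathcal C$. Every $x\in\mathcal C$ has a listed point $\tilde x$ with $|\ip{x-\tilde x}g|<\zeta$ for all $g\in\mathcal G$.
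\end{lemma}
\begin{proof}
If $|\ip{x-\tilde x}g|\ge\zeta$, then adding $\pm\zeta g$ with the appropriate sign decreases $\|x-\tilde x\|^2$ by at least $\zeta^2$. Projecting onto $\mathcal C$ does not increase it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:net}]
Apply Lemma~\ref{lem:dict} with $\gamma/5$ in place of $\gamma$. Then apply Lemma~\ref{lem:boost} with $\mathcal C=[0,1]^{V_i}$ and $\zeta=n^{-\gamma/5}/4$. This produces the required lists, with $c=c_1$, in time $\exp(O(n^{4\gamma/5}\log n))$.

Replace the sides of an optimal box by listed functions, one at a time. This shows that some tuple of listed functions has $|T(\tilde f_1,\dots,\tilde f_k)|\ge\|T\|_\square-kn^{-c}$. Find the best tuple. By multilinearity, it can be rounded to a box one leg at a time without loss.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decomp}]
We use the greedy procedure of \cite{FK99}. Write the current residual as $f\cdot w$, where initially $f=T/w$ on the support of $w$. Use Theorem~\ref{thm:net} to find a box $S$ that attains the cut norm of the residual within $\eps/2$. If $|(fw)(S)|<\eps/2$, stop. Otherwise subtract $\pm(\eps/2)1_S$ from $f$, using the sign of $(fw)(S)$.

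Each step decreases $\sum_ew(e)f(e)^2$, which is initially at most $1$, by at least $\eps^2/4$. So there are at most $4/\eps^2$ steps, and $|f|\le1+2/\eps$ throughout. Every residual is therefore $(\delta,3n^{2c})$ spot-free. It suffices to take $c$ to be a third of the constant in Theorem~\ref{thm:net}.
\end{proof}

\section{Spot-Freeness of Some Hypergraph Classes}\label{sec:classes}

\begin{proof}[Proof of Theorem~\ref{thm:classes}]
A nonempty box has $\pi(S)\ge n^{-k}$, so $n^{-\alpha}\le\pi(S)^{\alpha/k}$. Hence any bound of the form
\begin{equation}\label{eq:jumbled}
w(S)=O\bigl(\pi(S)+n^{-\alpha}\pi(S)^{1/2}\bigr)
\end{equation}
gives spot-freeness with $\delta=\min(\alpha/k,1/2)$. This proves the first point.

Next, take a random hypergraph with $m$ expected edges, and let $w$ be uniform on the orderings of its edges. By Chernoff and union bounds, the following hold with high probability:
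\begin{itemize}
\item there are $\Theta(m)$ edges;
\item every box $S$ with longest side $s$ contains $O(m\pi(S)+s\log n)$ edges;
\item every $k-1$ vertices lie in $O(mn^{1-k}+\log n)$ edges.
\end{itemize}
Note that $|S|=n^k\pi(S)$. If $s\le|S|^{1/2}$, use the second bound. Otherwise the remaining sides have product less than $|S|^{1/2}$, and we use the third. In both cases (\ref{eq:jumbled}) holds, with $\min(\alpha,1)/2$ in place of $\alpha$.

For the last point, we have $w(S)=O(\prod_{i\in I}\pi_i(S_i))$ for every set $I$ of $t$ legs. The geometric mean of these bounds is $w(S)=O(\pi(S)^{t/k})$.
\end{proof}

Finally, consider an arbitrary $k$-partite hypergraph with at least $n^{k/2+\alpha}$ edges, and let $\delta=\alpha/(2k)$. Repeatedly remove the edges in a box $S$ that maximizes $e(S)/|S|^{1/2+\delta}$, where $e(S)$ counts the remaining edges in $S$. By maximality, each removed piece is $(\delta,1)$ spot-free with respect to uniform weights on its own sides. As long as $n^{k/2+3\alpha/4}$ edges remain, the maximum is at least $n^{\alpha/4}$, and so the piece has at least that many edges. Thus all but an $n^{-\alpha/4}$ fraction of the edges lie in polynomially large spot-free pieces. This partition is existential.

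\section{Algorithmic Applications}\label{sec:algorithms}

\subsection{Constraint Satisfaction and Mean-Field Approximation}

A \emph{fractional assignment} is a family $x=(x^a)_{a\in\Sigma}$ of nonnegative functions on $V$ that sum to $1$ pointwise. These form a convex set $\mathcal C$ of diameter at most $2$ in $L^2(V)^\Sigma$. For $\mathbf a\in\Sigma^k$, let $T_{\mathbf a}(e)=w(e)P_e(\mathbf a)$. The expected value of an independent rounding of $x$ is
$$\val(x)=\sum_{\mathbf a}T_{\mathbf a}(x^{a_1},\dots,x^{a_k}).$$

\begin{proof}[Proof of Corollary~\ref{cor:csp}]
Take $c_1$ from Lemma~\ref{lem:dict} with $\gamma/5$ in place of $\gamma$, and let $c\le c_1/(k+2)$. Each $T_{\mathbf a}$ is spot-free. Compute a dictionary for each $\mathbf a$ and each leg $i$, and place its vectors in coordinate $a_i$ of $L^2(V)^\Sigma$. Apply Lemma~\ref{lem:boost} to $\mathcal C$ and the union of these dictionaries, with $\zeta=n^{-\gamma/5}/4$.

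For every $x\in\mathcal C$, some listed $\tilde x$ has $\|x^{a_i}-\tilde x^{a_i}\|_{T_{\mathbf a},i}\le n^{-c_1}$ for all $\mathbf a$ and $i$. Hence
$$|\val(x)-\val(\tilde x)|\le k|\Sigma|^kn^{-c_1}\le n^{-c}/2.$$
Choose the best listed point, and round it by the method of conditional expectations.
\end{proof}

With uniform node weights, the same proof solves MAX-BISECTION and MIN-BISECTION in hypergraphs, within the same additive error. Restrict $\mathcal C$ to balanced fractional assignments. Then apply conditional expectations to $\val-\sqrt n\,\iota^2$, where $\iota$ is the imbalance as a fraction of $n$. This loses $O(n^{-1/2})$ in value and gives $|\iota|=O(n^{-1/4})$. By spot-freeness, moving that fraction of the variables to restore balance costs $O(n^{c-1/8})$, which is negligible for small $c$.

The net also controls partition functions, by the principle that low complexity implies mean-field behavior \cite{CD16}. Let $\Ent(x)$ be the entropy of the independent rounding of $x$.

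\begin{corollary}
For all $k$ and $\delta>0$ there is $c>0$ such that every instance on a $(\delta,n^c)$ spot-free hypergraph with $|\Sigma|\le n^c$ satisfies, for each fixed $\beta\ge0$,
$$\log\sum_{x\in\Sigma^V}e^{\beta n\val(x)}=\max_{x\in\mathcal C}\bigl(\beta n\val(x)+\Ent(x)\bigr)+O(n^{1-c}).$$
\end{corollary}
\begin{proof}
The lower bound is the Gibbs variational principle. For the upper bound, use the list above with $\gamma=1/2$ and $c\le1/2$. Group the assignments according to their listed point $\tilde x$. The average $m$ of a group satisfies the same seminorm bounds as its members. So each member has value at most $\val(m)+n^{-c}$. By subadditivity of entropy, the group has at most $e^{\Ent(m)}$ members. There are $\exp(O(\sqrt n))$ groups, and the bound follows.
\end{proof}

\subsection{Sharpness}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
There is $\eps>0$ such that it is NP-hard to approximate MAX-CUT on cubic graphs within an $\eps$ fraction of the edges \cite{AK00}. Given a graph, form a $k$-tuple by taking a uniformly random directed edge, followed by $k-2$ further distinct random vertices. The payoff is $1$ if the edge is cut and $0$ otherwise. Use uniform node weights.

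If the graph is cubic and $n$ is large, then
$$w(S)\le2\min\bigl(\pi(S_1),\pi(S_2)\bigr)\prod_{i\ge3}\pi(S_i)\le2\pi(S)^{1/2}.$$
This proves the first point.

For the second, start from a cubic graph on $\ell$ vertices, and take a balanced blow-up on $n\ge(2\ell)^{1/c}$ vertices, with $n$ polynomial in $\ell$. By multilinearity, this does not change the largest fraction of edges in a cut. Every tuple now has weight at most $2\ell n^{-k}$, and so $w(S)\le n^c\pi(S)$.
\end{proof}

\end{document}
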